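\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\rH}{\overline{HHH}}
\newcommand{\KR}{\mathrm{KR}}
\DeclareMathOperator{\Sym}{Sym}
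\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Color Shifting and Rank Shifting in Colored Link Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the color-shifting conjecture of Gukov--Nawata--Saberi--Sto\v{s}i\'c--Su\l{}kowski for every column-colored link with an unknotted component. Normalized by the unknot, the Poincar\'e series of HOMFLY homology is a single Laurent polynomial in $q^{2k}$ for all colors $k\geq 0$ of that component. For reduced homology the same holds for large $k$, and this restriction cannot be removed. The method also controls the dependence on rank. For every column-colored link, one superpolynomial gives the equivariant $\gl(N)$ homology for all $N\geq 0$. Another gives the ordinary $\gl(N)$ homology for all large $N$, as conjectured by Gukov--Schwarz--Vafa and Gukov--Iqbal--Koz\c{c}az--Vafa.
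\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and Statement of Results}

The type $A$ link polynomials depend on the rank $N$ only through $q^N$. In \cite{GSV05}, Gukov--Schwarz--Vafa interpreted $\gl(N)$ homology as a space of BPS states and predicted that its Poincar\'e polynomial has the same property once $N$ is large. The resulting function is the \emph{superpolynomial} of \cite{DGR06}, and Gukov--Iqbal--Koz\c{c}az--Vafa conjectured that it exists for every colored link \cite{GIKV10}.

Gukov--Nawata--Saberi--Sto\v{s}i\'c--Su\l{}kowski later proposed a parallel statement for colors \cite[\S7]{GNSSS16}. If a link has an unknotted component of color $k$, its HOMFLY homology should consist of fixed \emph{homological blocks} which slide past each other as $k$ varies. The Poincar\'e series would then depend on $k$ only through $q^{2k}$.

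Both predictions concern families of complexes whose differentials change with the parameter. The first was proved for the reduced homology of knots by Rasmussen \cite{Ras15} and, with colors, by Wedrich \cite{Wed19}. In that case the stable limit is finite-dimensional, and a spectral sequence degenerates for degree reasons. That argument does not apply to links, and to our knowledge the prediction has been open even for uncolored links. The second was proved for Euler characteristics by Wedrich \cite{Wed16}. Conners gave it a precise form for column colors in \cite[Conjecture 1.3]{Con25}, and checked it by computer for $T(3,3)$ and several links $T(2,2n)$ in a finite range of colors.

We treat both problems for arbitrary column colors. Let $\cL=U\cup\cL'$ be a link with $U$ unknotted. Fix any coloring of $\cL'$, and write $\cL_k$ for the result of coloring $U$ by $k$, so that $\cL_0=\cL'$.

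\begin{thm}\label{thm:color}
There is a Laurent polynomial $f\in\Q(q)[a,t^{\pm1},x^{\pm1}]$ such that
\[
\dim HHH(\cL_k)=\dim HHH(\bigcirc_k)\cdot f\big|_{x=q^{2k}}\qquad\text{for all }k\geq0.
\]
\end{thm}

\begin{thm}\label{thm:reduced}
Let $p\in U$. There is $\bar f\in\Q(q)[a,t^{\pm1},x^{\pm1}]$ such that
\begin{equation}\label{eq:reduced}
\dim\rH(\cL_k(p))=\bar f\big|_{x=q^{2k}}
\end{equation}
for all sufficiently large $k$.
\end{thm}

The coefficients of the powers of $x$ are the homological blocks. The series displayed in \cite{Con25} are computed by dividing unreduced homology by that of the unknot, so Theorem \ref{thm:color} is the general form of the pattern observed there.

Now write $\KR_N$ for the colored $\gl(N)$ homology of \cite{Wu14,Yon11} and $\KR^{eq}_N$ for its $U(N)$-equivariant version \cite{Kra10,Wu12}.

\begin{thm}\label{thm:rank}
Let $\cL$ be any colored link. There are $F,\bar F\in\Q(q)[t^{\pm1},\alpha^{\pm1}]$ such that:
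\begin{enumerate}
\item $\dim\KR^{eq}_N(\cL)=\prod_{i=1}^N(1-q^{2i})^{-1}\cdot F|_{\alpha=q^N}$ for all $N\geq0$;
\item $\dim\KR_N(\cL)=\bar F|_{\alpha=q^N}$ for all sufficiently large $N$.
\end{enumerate}
If $\cL=U\cup\cL'$ as above, there is also $G\in\Q(q)[t^{\pm1},\alpha^{\pm1},x^{\pm1}]$ such that:
\begin{enumerate}\setcounter{enumi}{2}
\item $\dim\KR^{eq}_N(\cL_k)=\dim\KR^{eq}_N(\bigcirc_k)\cdot G|_{\alpha=q^N,\,x=q^{2k}}$ for all $0\leq k\leq N$.
\end{enumerate}
\end{thm}

Part (2) is the conjectured existence of the superpolynomial. It implies that the dimension of $\KR_N(\cL)$ in each homological degree is eventually polynomial in $N$ (Remark \ref{rem:poly}). Part (1) says that the equivariant theory has no exceptional ranks. For example, the Poincar\'e series of equivariant Khovanov homology is obtained by setting $N=2$ in the formula for large $N$.

Theorem 1.1 of \cite{Con25} asserts that $HHH(\cL)\cong HHH(\bigcirc_k)\otimes\rH(\cL(p))$ whenever $p$ lies on a $k$-colored component. This would make Theorem \ref{thm:reduced} a consequence of Theorem \ref{thm:color}. We do not use that assertion, because it fails in general.

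\begin{thm}\label{thm:counter}
For one of the two chiralities of $\cK=9_{42}$, colored by $2$, the following hold.
\begin{enumerate}
\item $HHH(\cK)$ is not isomorphic to any shift of $HHH(\bigcirc_2)\otimes\rH(\cK(p))$.
\item If $\cL$ is the union of $\cK$ and a positively linked meridian $U$, then no $\bar f$ satisfies \eqref{eq:reduced} for all $k\geq0$.
\end{enumerate}
\end{thm}

Thus \cite[Conjecture 1.3]{Con25} holds in full for the normalized series. For reduced homology it holds in all but finitely many colors, and exceptions do occur. The choice of $9_{42}$ is suggested by the observation of Gukov--Sto\v{s}i\'c that this knot violates exponential growth \cite[Appendix B]{GS12}.

\subsection{Method}

In each problem the parameter enters through one monic polynomial. For color shifting, its roots are the alphabet on $U$. For rank shifting, it is the derivative of the potential. We show that the chain complex sees this polynomial only modulo a polynomial $D$ of fixed degree. Replacing the remainder by a generic one produces a single complex, with one extra grading, that specializes to every member of the family.

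The difficulty is that homology need not commute with specialization. We use two families of derivations to control this. Multiplication of the remainder by units modulo $D$ is transverse to the locus of monic polynomials of each degree, which gives the statements valid for all $k$ and $N$. The reduced and nonequivariant theories specialize the polynomial to a monomial, and there transversality fails. We then use vector fields on the line to compare with a ring in which the exponent is an indeterminate, and recover finiteness from an ultraproduct.

The action of vector fields on link homology is due to Khovanov--Rozansky \cite{KR16}; see \cite{GR26} for colored $\gl(N)$ homology. The use of ultraproducts to obtain uniform statements about polynomial rings follows van den Dries--Schmidt \cite{DS84} and Erman--Sam--Snowden \cite{ESS19}.

\subsection{Future Directions}

\subsubsection{Effective Bounds}
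Our proofs of Theorems \ref{thm:reduced} and \ref{thm:rank}(2) give no bound on where the stable range begins. A bound in terms of a braid diagram would be useful for computations.

\subsubsection{Other Colors}
We vary a single column on an unknotted component. We do not treat other partitions, or the dependence on the color of a knotted component. In the latter case there are crossings between two strands of unbounded color, and no fixed $D$ suffices.

\subsection{Organization}

Section \ref{sec:background} rewrites Rickard complexes by formulas which do not involve one of the two colors. Section \ref{sec:families} proves the two specialization theorems and uses only commutative algebra. We apply them to colors in Section \ref{sec:color} and to ranks in Section \ref{sec:rank}. Section \ref{sec:counter} proves Theorem \ref{thm:counter}.

\subsection{Conventions}

We work over $\Q$. The color $k$ is the column with $k$ boxes, and $\dim$ means graded dimension. The variables $a,q,t$ record the Hochschild, quantum and homological gradings, and letters of alphabets have degree $q^2$. We compute all invariants from a fixed braid diagram, using the Rickard complexes below without framing corrections. In particular, $\dim HHH(\bigcirc_k)=\prod_{i=1}^k(1+aq^{-2i})/(1-q^{2i})$.

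\section{Background}\label{sec:background}

\subsection{Polar Parts}

For an alphabet $\Y$, set $p_\Y(z)=\prod_{y\in\Y}(z-y)$. Its coefficients generate $\Sym(\Y)$. Over any commutative ring $B$, monic polynomials are invertible in $B((z^{-1}))$. For $\Psi\in B((z^{-1}))$, let $\Res\Psi$ be the coefficient of $z^{-1}$, so that $\Res(g/(z-y))=g(y)$ for polynomials $g$. Let $I(\Psi)\subset B$ be the ideal generated by the coefficients of all negative powers of $z$. It contains $I(\partial_z\Psi)$, and $I(g\Psi)$ for every $g\in B[z]$.

For $m\geq0$, let $L_m$ be the derivation sending each letter $y$ to $y^{m+1}$ and $z$ to $0$. If $\rho$ is a ratio of products of polynomials $p_\Y$, then
\begin{equation}\label{eq:logder}
(L_m+z^{m+1}\partial_z)\rho=g\rho\quad\text{for some polynomial }g,
\end{equation}
because $z-y$ divides $z^{m+1}-y^{m+1}$.

\subsection{Rickard Complexes}

Up to a shift, the singular Soergel bimodule of an upward web is the ring generated by the coefficients of one monic polynomial for each edge, whose degree is the label of that edge. At each vertex, the polynomial on the large edge is the product of the other two. This bimodule is free on each side.

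Consider a crossing of strands colored $k$ and $b$. Each strand has a left and a right endpoint. Call the corresponding alphabets $\X_\ell,\X_r$ (of size $k$) and $\Y_\ell,\Y_r$ (of size $b$). In the ladder web $W_j$, the edge $\Y_r$ splits into a rung $\M$ and a vertical edge $\B$ with $|\B|=j$. The edges other than $\Y_\ell,\Y_r,\M,\B$ form a path from $\X_\ell$ to $\X_r$. With $\Phi=p_{\X_\ell}$, the vertex relations force them to carry
\begin{equation}\label{eq:path}
\Phi,\qquad\Phi p_\M,\qquad\Phi p_\M/p_{\Y_\ell},\qquad\Phi p_\M p_\B/p_{\Y_\ell}.
\end{equation}
Hence, whichever strand runs from left to right,
\[
W_j=q^{j^2-kb}\Sym(\X_\ell|\Y_\ell|\M|\B)/I(\Phi p_\M/p_{\Y_\ell}),\qquad 0\leq j\leq b.
\]
If $j>k$, the third series in \eqref{eq:path} is monic of negative degree, and $W_j=0$.

The positive and negative Rickard complexes have terms $q^{-j}t^jW_j$ and $q^jt^{-j}W_j$. We use the following standard fact; see \cite[\S2]{HRW21}.

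\begin{prop}\label{prop:hom}
For $0\leq j<\min(k,b)$, the space of bimodule maps between $W_j$ and $W_{j+1}$, in either direction, vanishes in degrees $\leq0$. In degree $1$ it is spanned by the Rickard differential, which is nonzero.
\end{prop}

Define $\Sym(\Y_\ell|\Y_r)$-linear divided difference operators between the rings $\Sym(\Y_\ell|\M|\B)$ by
\[
(\chi^+h)(\M,\B)=\sum_{v\in\B}\frac{h(\M+v,\B-v)}{p_{\B-v}(v)},\qquad
(\chi^-h)(\M,\B)=\sum_{v\in\M}\frac{p_{\Y_\ell}(v)\,h(\M-v,\B+v)}{p_{\M-v}(v)}.
\]
They change $j$ by $\pm1$ and do not involve $k$. Each squares to zero, since the terms for $(v,v')$ and $(v',v)$ cancel.

\begin{lem}\label{lem:rickard}
\leavevmode
\begin{enumerate}
\item For any $\Sym(\Y_\ell|\Y_r)$-algebra $B$ and any $\Phi\in B((z^{-1}))$, the maps $\chi^\pm$ descend to the quotients of $B\otimes_{\Sym(\Y_r)}\Sym(\M|\B)$ by $I(\Phi)+I(\Phi p_\M/p_{\Y_\ell})$.
\item On the bimodules $W_j$, they are the Rickard differentials up to nonzero scalars.
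\item There are polynomials $\tau_m^\pm\in\Sym(\Y_\ell|\M|\B)$, one for each $j$, such that $\chi^\pm$ commutes with $L_m+\tau_m^\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\Y_r=\M_0+v+\B_0$. Each map is the inclusion into $B\otimes_{\Sym(\Y_r)}\Sym(\M_0|v|\B_0)$, followed by multiplication by $1$ or $p_{\Y_\ell}(v)$, followed by a map which is linear over the target ring. Put $\Psi=\Phi p_{\M_0}/p_{\Y_\ell}$. For $\chi^+$ we need $I((z-v)\Psi)\subset I(\Psi)$, which is clear. For $\chi^-$, write $p_{\Y_\ell}(v)=p_{\Y_\ell}(z)-(z-v)g(z)$. Then $p_{\Y_\ell}(v)\Psi=\Phi p_{\M_0}-g\cdot(z-v)\Psi$, so $p_{\Y_\ell}(v)I(\Psi)\subset I(\Phi)+I((z-v)\Psi)$.

(2) Both maps have degree $1$. By Proposition \ref{prop:hom}, it suffices to show that they are nonzero between $W_j$ and $W_{j+1}$ for $j<\min(k,b)$. Lagrange interpolation gives $\chi^+(e_j(\B))=\pm1$. The function $\chi^-(1)\in W_j$ is nonzero at any point where the letters of $\M$ are distinct, exactly one of them lies outside $\Y_\ell$, and the other $j+1$ letters of $\Y_\ell$ lie in $\X_\ell$.

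(3) Let $\mu^+$ be the Vandermonde determinant of $\B$. Let $\mu^-$ be that of $\M$, divided by $\prod_{v\in\M}p_{\Y_\ell}(v)$. Then $\mu^\pm\chi^\pm(h)$ is a signed sum of permutations of $\mu^\pm h$. So $\chi^\pm$ commutes with $(\mu^\pm)^{-1}L_m\mu^\pm=L_m+\tau_m^\pm$, where $\tau_m^\pm=L_m(\mu^\pm)/\mu^\pm$ is a polynomial.
\end{proof}

\subsection{Hochschild Homology}\label{subsec:hh}

Let $\beta$ be a colored braid with equal top and bottom colors, and $F(\beta)$ its Rickard complex. Let $S$ be the ring of partially symmetric polynomials on the bottom boundary, and $Z\subset S$ the fully symmetric polynomials. For a web $W$, let $K(W)=W\otimes\bigwedge[\theta_e]$ be the Koszul complex with $d\theta_e=e-e'$. Here $e$ runs over the elementary symmetric generators of $S$, and $e'$ is its copy on the top boundary. We index the homology $HH^i(W)$ by codegree in the $\theta_e$, normalized by $HH^0(W)=\Hom(S,W)$. Applying $HH$ termwise to $F(\beta)$ and taking homology gives $HHH$ \cite{MSV11,WW17}.

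Choose $u_{e\tilde e}\in S\otimes S$ with $L_m(e-e')=\sum u_{e\tilde e}(\tilde e-\tilde e')$, and set $L_m\theta_e=\sum u_{e\tilde e}\theta_{\tilde e}$. This extends $L_m$ to a chain map on $K(W)$.

The complex $K(W)$ is naturally a module over the commutative dg algebra $K(S\otimes_ZS)$. The ring $S\otimes_ZS$ is cut out of $S\otimes S$ by the differences of the generators of $Z$, which form a regular sequence. So this dg algebra has homology $S\otimes_Z\Omega^\bullet_Z$, which embeds in $\Omega^\bullet_S$ by $\theta_e\mapsto de$, and on which $L_m$ acts as the Lie derivative. For a polynomial $g$, set
\[
\omega_g=\sum_vg(v)\,dv,
\]
where $v$ runs over all letters on the bottom boundary. We obtain natural operators $\omega_g\colon HH^i(W)\to HH^{i-1}(W)$ with
\begin{equation}\label{eq:lie}
[L_m,\omega_{z^i}]=(i+m+1)\,\omega_{z^{i+m}}.
\end{equation}

Mark a bottom edge by a point $p$, and let $\X$ be its alphabet, of size $k$. Define $K_{\neg p}$ and $HH_{\neg p}$ by omitting the $\theta_e$ with $e\in\Sym(\X)$. Choose homogeneous cycles $\eta_i$ representing $\omega_{z^i}$ for $0\leq i<k$. By Newton's identities and the graded Nakayama lemma, these can replace the omitted generators. Hence, naturally in $W$,
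\begin{equation}\label{eq:split}
K(W)\cong K_{\neg p}(W)\otimes\textstyle\bigwedge[\eta_0,\dots,\eta_{k-1}].
\end{equation}
The exterior algebra contributes $\prod_{i=1}^k(1+aq^{-2i})$ to graded dimensions. Since each $W$ is free over $\Sym(\X)$, the reduced homology of \cite{Wed19,Con25} is
\[
\rH(\hat\beta(p))=H\big(HH_{\neg p}(F(\beta)\otimes_{\Sym(\X)}\Q)\big).
\]

\section{Families of Modules}\label{sec:families}

\subsection{Admissible Modules}

Set
\[
R=\Q[y_1,\dots,y_n],\quad D=\prod_i(z-y_i),\quad A=R[c_0,\dots,c_{n-1}],\quad c(z)=\sum_ic_iz^i.
\]
We bigrade $A$ by $\deg y_i=q^2$ and $\deg c_i=q^{-2i}x$. For an alphabet $\X$ of size $k\geq0$, define $R$-algebra maps
\[
\gamma_k\colon A\to R\otimes\Sym(\X),\quad c\mapsto p_\X\bmod D;\qquad\quad
\epsilon_k\colon A\to R,\quad c\mapsto z^k\bmod D.
\]
Both preserve degrees after setting $x=q^{2k}$. We write $\gamma_k^*$ and $\epsilon_k^*$ for extension of scalars.

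For $m\geq0$, define an $R$-linear derivation $J_m$ of $A$, and extend $L_m$ from $R$ to $A$, by
\begin{equation}\label{eq:JL}
J_mc\equiv z^mc,\qquad L_mc\equiv-z^{m+1}\partial_zc\pmod D.
\end{equation}
A \emph{lift} of a derivation $\partial$ to a module $M$ is a linear operator, also written $\partial$, with $\partial(rm)=\partial(r)m+r\partial(m)$.

\begin{defn}
An \emph{admissible module} is a finitely generated bigraded $A$-module with chosen lifts of all $J_m$ that preserve the $x$-degree. It is \emph{strongly admissible} if it also has such lifts of all $L_m$. Morphisms are homogeneous $A$-linear maps commuting with the lifts.
\end{defn}

We impose no relations among the lifts. Both categories are closed under kernels and cokernels.

\subsection{Specializing to a Generic Polynomial}

\begin{prop}\label{prop:transverse}
Let $B$ be a Noetherian $R$-algebra, and $M$ a finitely generated module over $A_B=A\otimes_RB$ to which all $J_m$ lift. Then $\Tor^{A_B}_{>0}(M,B\otimes\Sym(\X))=0$ for every $k\geq0$.
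\end{prop}

\begin{proof}
If $k\geq n$, division with remainder by $D$ exhibits $B\otimes\Sym(\X)$ as a polynomial ring over $A_B$.

If $k<n$, it is the quotient of $A_B$ by $g_0=c_k-1$ and $g_j=c_{k+j}$ for $0<j<n-k$. It suffices to show that these elements form an $M$-regular sequence after localizing at any prime containing them. Modulo the $g_j$, and for $0\leq m<n-k$, the element $J_mg_j$ is the coefficient of $z^{k+j}$ in $z^mp_\X$. This matrix is unitriangular. So in the local ring there are linear combinations $\partial_i$ of the $J_m$ with $\partial_ig_j=\delta_{ij}$, and they lift to $M$.

Let $M'$ be the $g_0$-power torsion submodule of $M$. It is $\partial_0$-stable and killed by some $g_0^e$. If $e\geq1$, applying $\partial_0$ gives $eg_0^{e-1}M'=0$. Hence $M'=0$. The other $\partial_i$ descend to $M/g_0M$, and we conclude by induction.
\end{proof}

\begin{thm}\label{thm:generic}
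For every $k\geq0$, the functor $\gamma_k^*$ is exact on admissible modules. For each admissible $M$, there is $f_M\in\Q(q)[x^{\pm1}]$ with $\dim\gamma_k^*M=\dim\Sym(\X)\cdot f_M|_{x=q^{2k}}$ for all $k\geq0$.
\end{thm}

\begin{proof}
Proposition \ref{prop:transverse} gives exactness. It also shows that $\gamma_k^*$ takes a finite bigraded free resolution of $M$ to a free resolution of $\gamma_k^*M$. Take the alternating sum of dimensions.
\end{proof}

\subsection{Specializing to a Monomial}

The functor $\epsilon_k^*$ is not exact, even on strongly admissible modules and for large $k$. Nevertheless its failure is uniform in $k$. By the \emph{iterated homology} of a bicomplex, we mean homology in the first direction followed by homology in the second.

\begin{thm}\label{thm:monomial}
Let $C$ be a bounded bicomplex of strongly admissible modules, and let $H_k$ be the iterated homology of $\epsilon_k^*C$ at a fixed position. There is $g\in\Q(q)[x^{\pm1}]$ with $\dim H_k=g|_{x=q^{2k}}$ for all sufficiently large $k$.
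\end{thm}

We first construct a ring in which $k$ is an indeterminate. Let $\F=\Q(\kappa)$ and $R_\F=R\otimes\F$. Set
\[
\Gamma=R_\F[z^{\pm1},D^{-1}],\qquad\nabla=\partial_z+\kappa/z,\qquad\cM=\Gamma/\nabla\Gamma,
\]
and let $\cA$ be the symmetric algebra of $\cM$ over $R_\F$. The class $[\phi]\in\cM$ stands for $\Res(z^\kappa\phi)$. We give it degree $q^2x\deg\phi$, where $\deg z=q^2$. The derivations $L_m$ commute with $\nabla$, so they act on $\cA$.

A \emph{stratum ring} is a nonzero ring $O$ obtained from $R_\F$ by either killing or inverting each linear form $y_i$ and $y_i-y_j$. Thus $O=\F[u_1,\dots,u_r][u_i^{-1},(u_i-u_j)^{-1}]$, where the $u_i$ are the distinct nonzero images of the $y_i$.

\begin{lem}\label{lem:strata}
The ring $\cA$ is flat over $R_\F$. For each stratum ring, $\cA\otimes_{R_\F}O$ is the polynomial ring $O[w_1,\dots,w_r]$ on $w_i=[(z-u_i)^{-1}]$, and $L_mw_i=\kappa u_i^mw_i$.
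\end{lem}

\begin{proof}
For an ideal $\mathfrak a\subset R_\F$, the module $\Gamma/\mathfrak a\Gamma$ embeds in $(R_\F/\mathfrak a)((z^{-1}))$. There $\nabla$ is injective, since $\nabla z^j=(j+\kappa)z^{j-1}$. As $\Gamma$ is flat, we get $\Tor_1(\cM,R_\F/\mathfrak a)=0$. So $\cM$ is flat, and by Lazard's theorem so is $\cA$.

By partial fractions, $\Gamma\otimes O$ is the direct sum of $O[z^{\pm1}]$ and the free module on the $(z-u_i)^{-e}$ with $e\geq1$. The map $\nabla$ is bijective on $O[z^{\pm1}]$. Modulo that summand, it sends $(z-u_i)^{-e}$ to $-e(z-u_i)^{-e-1}$ plus poles of lower order at $u_i$. So the $w_i$ form a basis of $\cM\otimes O$. The case $e=1$ gives $[(z-u_i)^{-2}]=\kappa u_i^{-1}w_i$, which implies the last formula.
\end{proof}

The linear forms in $c$ are the $\Res(c\phi)$ with $\phi\in D^{-1}R[z]/R[z]$. Sending $\Res(c\phi)$ to $[\phi]$ defines a bigraded map $A\otimes\F\to\cA$. By \eqref{eq:JL} and integration by parts,
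\[
(L_m+\kappa J_m)\Res(c\phi)=\Res\big(c\cdot(L_m\phi+\nabla(z^{m+1}\phi))\big),
\]
and $L_m\phi+\nabla(z^{m+1}\phi)$ lies in $D^{-1}R_\F[z]$ by \eqref{eq:logder}. So this map intertwines $L_m+\kappa J_m$ with $L_m$.

Let $\cC$ be the abelian category of $\cA$-modules with $\F$-linear lifts of all $L_m$ that are unions of stable, finitely generated $R_\F$-submodules. The image of $z^{-j}D^{-e}R_\F[z]$ in $\cM$ is finitely generated, because Laurent polynomials map to zero. It is stable, because $\phi\mapsto L_m\phi+\nabla(z^{m+1}\phi)$ preserves $z^{-j}D^{-e}R_\F[z]$. Hence $\cA\in\cC$. Each $x$-degree of a strongly admissible module $M$ is finitely generated over $R$. It follows that $M\mapsto M\otimes_A\cA$ is a functor to $\cC$, with lifts $(L_m+\kappa J_m)\otimes1+1\otimes L_m$.

Fix a nonprincipal ultrafilter $\cU$ on the positive integers, and let $\Q^*\subset R^*$ be the ultrapowers of $\Q$ and $R$. Recall that ultraproducts are exact. There is a homomorphism
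\[
\cA\to R^*,\qquad\kappa\mapsto(k)_k,\qquad[\phi]\mapsto\big(\Res(z^k\phi|_{\kappa=k})\big)_k.
\]
It is well defined because derivatives have no residue. Its composite with $A\to\cA$ is $(\epsilon_k)_k$.

\begin{prop}\label{prop:acyclic}
For every $N\in\cC$, we have $\Tor^\cA_{>0}(N,R^*)=0$.
\end{prop}

\begin{proof}
Call a module \emph{acyclic} if these groups vanish. Acyclic modules are closed under extensions, filtered unions and kernels of surjections.

Suppose that $N\in\cC$ is a module over a localization $\cA'$ of a stable quotient of $\cA$, and that $h\in\cA'$ satisfies $L_mh\in hR_\F$ for all $m$. Then $N[h^{-1}]\in\cC$. The kernel and cokernel of $N\to N[h^{-1}]$ are filtered unions of iterated extensions of objects killed by $h$. So it suffices to treat those $\cA'$-modules in $\cC$ on which $h$ is zero or invertible.

Apply this reduction first to all $y_i$ and $y_i-y_j$, and then to the $w_i$ of Lemma \ref{lem:strata}. We may thus assume that $N$ is a module over
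\[
B=O[w_i^{\pm1}:i\notin\Sigma],
\]
where $O$ is a stratum ring and $w_i$ acts by zero for $i\in\Sigma$. We show that $N$ is flat over $B$ and that $B$ is acyclic. Together these prove the proposition.

The matrix $(u_i^m)_{0\leq m<r}$ is invertible over $O$. So each derivation $u_i\partial_{u_i}+\kappa w_i\partial_{w_i}$ of $B$, with the second term omitted if $i\in\Sigma$, is an $O$-linear combination of the $L_m$. Since $\kappa\notin\Q$, distinct monomials in $u$ and $w$ have distinct joint eigenvalues for these derivations. A nonzero stable ideal of $B$ contains a nonzero polynomial, hence a monomial, hence a unit.

If a derivation lifts to a finitely presented module, then it sends a presentation matrix $P$ to $P_1P+PP_2$ for some matrices $P_1,P_2$. It therefore preserves the Fitting ideals. So every Fitting ideal of a stable, finitely generated $B$-submodule of $N$ is $0$ or $B$, and such submodules are projective. Their filtered union $N$ is flat.

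Finally, consider the sequence formed by a basis of the linear forms killed in $O$, followed by one element $[(z-y_l)^{-1}]$ with $y_l\mapsto u_i$ for each $i\in\Sigma$. By Lemma \ref{lem:strata}, a localization of its Koszul complex is a flat resolution of $B$ over $\cA$. The image of this sequence in $R^*$ consists of the same linear forms and the elements $(y_l^k)_k$. For each $k\geq1$ this is a regular sequence in $R$. Hence its Koszul complex over $R^*$ has no higher homology, and $B$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monomial}]
Let $N\in\cC$ be the iterated homology of $C\otimes_A\cA$ at the given position. The Koszul complex of $y_1,\dots,y_n$ on $N$ is a complex in $\cC$, where $L_m$ multiplies the $i$th Koszul generator by $y_i^m$. Let $V_j$ be its $j$th homology. This is a bigraded module over $\cA/(y)=\F$, of at most countable dimension. It does not depend on $\cU$.

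The terms of $C$ are finitely presented, so $C\otimes_AR^*=\prod_\cU\epsilon_k^*C$. By Proposition \ref{prop:acyclic}, the functor $-\otimes_\cA R^*$ is exact on $\cC$. It therefore commutes with each of the three homologies we have taken. Since $R^*/(y)=\Q^*$, we obtain
\begin{equation}\label{eq:ultra}
V_j\otimes_\F\Q^*\cong\prod\nolimits_\cU T_{j,k},\qquad T_{j,k}=\Tor_j^R(H_k,\Q).
\end{equation}

We claim that $V_j$ is finite-dimensional. Otherwise, the right side has a countably infinite basis $v^1,v^2,\dots$, and the total dimensions $d_k$ of the $T_{j,k}$ tend to infinity along $\cU$. Choose representatives $(v^i_k)_k$, and pick $v_k\in T_{j,k}$ outside the span of $v^1_k,\dots,v_k^{d_k-1}$. Then $(v_k)_k$ is not a finite linear combination of the $v^i$, a contradiction.

Under \eqref{eq:ultra}, an element of degree $q^ix^s$ is represented by a sequence of elements of degrees $q^{i+2sk}$. So a homogeneous basis of $V_j$ gives a homogeneous basis of $T_{j,k}$ for $\cU$-almost all $k$. The set of $k$ with
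\[
\dim T_{j,k}=(\dim_\F V_j)\big|_{x=q^{2k}}
\]
therefore belongs to every nonprincipal ultrafilter, so it is cofinite. Now use $\dim H_k=(1-q^2)^{-n}\sum_{j=0}^n(-1)^j\dim T_{j,k}$.
\end{proof}

\begin{rem}\label{rem:poly}
For $g\in\Q(q)[x^{\pm1}]$, each coefficient of the Laurent expansion of $g|_{x=q^k}$ at $q=1$ is a polynomial in $k$. So if finite-dimensional spaces have graded dimensions of this form on some set of $k$, their total dimensions are given by one polynomial on that set.
\end{rem}

\section{Color Shifting}\label{sec:color}

\subsection{The Universal Rickard Complex}

Let $\cL=U\cup\cL'$ with $U$ unknotted. By the relative Alexander theorem \cite{LR97}, $\cL$ is the closure of a braid $\beta$ in which $U$ is a single strand. Call this strand \emph{thick} and the others \emph{thin}. The thick strand never crosses itself. Put $p$ at its bottom, with alphabet $\X$.

Cut $\beta$ into edges at its crossings. Let $y_1,\dots,y_n$ be the letters of the alphabets on all thin edges, and define $R$, $D$ and $A$ as in Section \ref{sec:families}. Let $R_0\subset R$ consist of the polynomials which are symmetric in each of these alphabets. Then $F(\beta)$ is a complex of $R_0$-modules, and $R\otimes_{R_0}-$ multiplies graded dimensions by a polynomial in $q$ independent of $k$.

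For a thick edge $e$, set $\rho_e=\prod p_{\rm in}/p_{\rm out}$. The product runs over the crossings below $e$ on the thick strand, and $p_{\rm in},p_{\rm out}$ belong to the incoming and outgoing thin edges there. Put $\Phi_e=c\rho_e$. For a thin edge, let $\Phi_e$ be the polynomial of its alphabet. At each crossing choose a thin strand to play the role of $\Y$ in \eqref{eq:path}, and write $\Phi$ for the series on the edge $\X_\ell$.

\begin{defn}
For a choice of $j$ at each crossing, let $\cW$ be the ring obtained from $A$ by doing the following at every crossing:
\begin{enumerate}
\item adjoin a factorization $p_{\Y_r}=p_\M p_\B$ with $|\B|=j$;
\item divide by $I(\Phi)+I(\Phi p_\M/p_{\Y_\ell})$;
\item if both strands are thin, impose $p_{\X_r}p_{\Y_\ell}=p_{\X_\ell}p_{\Y_r}$.
\end{enumerate}
By Lemma \ref{lem:rickard}(1), the maps $\chi^\pm$ with the usual signs make these rings into a complex $\mathcal F$ of $A$-modules. We give it the shifts of $F(\beta)$, with $q^{2k}$ replaced by $x$.
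\end{defn}

The last step makes sense. Only the shifts $q^{-kb}$ involve $k$, and each component crosses $U$ an even number of times.

\begin{prop}\label{prop:universal}
The bicomplex $K_{\neg p}(\mathcal F)$ is strongly admissible. For all $k\geq0$,
\[
\gamma_k^*\mathcal F\cong R\otimes_{R_0}F(\beta),\qquad
\epsilon_k^*\mathcal F\cong R\otimes_{R_0}F(\beta)\otimes_{\Sym(\X)}\Q.
\]
\end{prop}

\begin{proof}
The relations involving $c$ have the form $I(c\rho)$. Either $\rho=\rho_e$, or $\rho=\rho_ep_\M/p_{\rm out}$ with $e$ the incoming thick edge of the crossing. This holds for both directions of the thick strand. No thin edge leaves two crossings, so $D\rho$ is a polynomial. Thus $I(c\rho)$ depends only on $c$ modulo $D$, and $\gamma_k$ sends it to $I(p_\X\rho)$.

In a web of $F(\beta)$, the paths \eqref{eq:path} along the thick strand join into one path starting at $p$. The vertex relations express the polynomials on this path as series $p_\X\rho$. Eliminating their coefficients leaves exactly the condition that these series be polynomials. This identifies the terms of the first two complexes, including those which vanish for small $k$. Lemma \ref{lem:rickard}(2) identifies the differentials. Setting $p_\X=z^k$ gives the second isomorphism.

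Each $\cW$ is a finitely generated bigraded $A$-module. By \eqref{eq:logder} and \eqref{eq:JL}, modulo polynomials in $z$ we have
\[
J_m(c\rho)\equiv z^mc\rho,\qquad L_m(c\rho)\equiv g\,c\rho-z^{m+1}\partial_z(c\rho)
\]
for a polynomial $g$. So both derivations preserve $I(c\rho)$. The other relations do not involve $c$. Those in (2) are $L_m$-stable by \eqref{eq:logder}, and those in (3) are $L_m$-stable because they equate power sums.

The differentials commute with $J_m$. By Lemma \ref{lem:rickard}(3), they commute with $L_m+\sum\tau_m^\pm$, where the sum runs over the crossings. These lifts extend to $K_{\neg p}$ as in Section \ref{subsec: hh}, since its differential involves only thin alphabets.
\end{proof}

\subsection{Homological Blocks}

\begin{proof}[Proof of Theorems \ref{thm:color} and \ref{thm:reduced}]
Let $\mathcal H$ be the iterated homology of $K_{\neg p}(\mathcal F)$, taken first in the Koszul direction. It is an admissible module graded by $a,q,t,x$, and it does not depend on $k$. Theorem \ref{thm:generic}, Proposition \ref{prop:universal} and \eqref{eq:split} give
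\[
R\otimes_{R_0}HHH(\cL_k)\cong\gamma_k^*\mathcal H\otimes\textstyle\bigwedge[\eta_0,\dots,\eta_{k-1}]\qquad\text{for all }k\geq0.
\]
The dimension formula in Theorem \ref{thm:generic} now proves Theorem \ref{thm:color}.

Similarly, $R\otimes_{R_0}\rH(\cL_k(p))$ is the iterated homology of $\epsilon_k^*K_{\neg p}(\mathcal F)$. So Theorem \ref{thm:reduced} follows from Theorem \ref{thm:monomial}.
\end{proof}

\section{Rank Shifting}\label{sec:rank}

\subsection{State Spaces}

Let $\E$ be an alphabet of size $N$. Take $(\Bbbk,\Pi)=(\Sym(\E),p_\E)$ in the equivariant theory, and $(\Bbbk,\Pi)=(\Q,z^N)$ in the ordinary one. For a web $W$ with equal top and bottom labels, set
\[
V_\Pi(W)=\operatorname{coker}\big(\omega_\Pi\colon HH^1(W)\otimes\Bbbk\to HH^0(W)\otimes\Bbbk\big).
\]
The first part of the next lemma, and the method of proof, come from \cite[\S3]{Wed19}.

\begin{lem}\label{lem:state}
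\leavevmode
\begin{enumerate}
\item The complex $(HH^\bullet(W)\otimes\Bbbk,\omega_\Pi)$ has homology only at $HH^0$.
\item For each $m\geq0$, the image of $\omega_{z^m\Pi}$ in $V_\Pi(W)$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements concern only the $\Omega_Z^\bullet$-module $HH(W)$, and both pass to direct summands. This module is unchanged by cyclic rotation of a web. Indeed, for $Z$-central bimodules $W_1,W_2$ between rings $S$ and $S'$, both composites have Hochschild homology $\Tor^{S\otimes S'}(W_1,W_2)$, with its action of $\Tor^{Z\otimes Z}(Z,Z)=\Omega_Z^\bullet$.

By annular evaluation \cite{QR18,QRS18}, after adding a finite sum of shifted identity webs to $W$, one can turn it into another such sum by web isomorphisms and cyclic rotations. So we may assume that $W$ is the identity bimodule $S=\Sym(\Y_1|\cdots|\Y_r)$.

Then $HH(W)=\Omega_S^\bullet$ and $\omega_g=-\sum_i\Res(g\,dp_{\Y_i}/p_{\Y_i})$. The coefficients of this form generate the ideal $\sum_iI(g/p_{\Y_i})$, which gives (2). For $g=\Pi$, the quotient by this ideal is finite over $\Bbbk$, and there are as many coefficients as generators of $S$. So they form a regular sequence or generate the unit ideal, which gives (1).
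\end{proof}

The invariants $\KR_N(\hat\beta)$ and $\KR_N^{eq}(\hat\beta)$ are the homology of
\begin{equation}\label{eq:KR}
q^{-\sum b_i(N-b_i)}\,V_\Pi(F(\beta)),
\end{equation}
where the $b_i$ are the bottom colors. This is the description underlying the Rasmussen spectral sequences; see \cite{Ras15} and \cite[\S3]{Wed19}. In brief, the matrix factorization of an upward web deforms the Koszul resolution of its bimodule $W$, compatibly with the crossing differentials. After closure, it is quasi-isomorphic to $K(W)\otimes\Bbbk$ with the differential perturbed by a cycle representing $\omega_\Pi$. By Lemma \ref{lem:state}(1), its homology is $V_\Pi(W)$. The argument is the same whether the coefficients of $\Pi$ are numbers or indeterminates.

\subsection{Superpolynomials}

\begin{proof}[Proof of Theorem \ref{thm:rank}(1) and (2)]
Present $\cL$ by any braid $\beta$. Regard all strands as thin, and define $R_0,R,D,A$ as in Section \ref{sec:color}. For $g\in A[z]$, the operator $\omega_g$ acts on $A\otimes_{R_0}HH(W)$. It depends only on $g$ modulo $D$, since $D$ is divisible by the polynomial of the bottom boundary alphabet. Set
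\[
\cV(W)=\big(A\otimes_{R_0}HH^0(W)\big)\Big/\sum_{m\geq0}\omega_{z^mc}\big(A\otimes_{R_0}HH^1(W)\big).
\]
By Lemma \ref{lem:state}(2), the complexes $\gamma_N^*\cV(F(\beta))$ and $\epsilon_N^*\cV(F(\beta))$ are $R\otimes_{R_0}V_\Pi(F(\beta))$ for the two choices of $\Pi$.

As before, $J_l$ and $L_l+\sum\tau_l^\pm$ act on the complex $A\otimes_{R_0}HH(F(\beta))$. The $\tau_l^\pm$ commute with every $\omega_g$, and \eqref{eq:lie} and \eqref{eq:JL} give
\[
[J_l,\omega_{z^mc}]=\omega_{z^{l+m}c},\qquad[L_l,\omega_{z^mc}]=(l+m+1)\,\omega_{z^{l+m}c}.
\]
So the lifts descend, and $\cV(F(\beta))$ is a complex of strongly admissible modules. Apply Theorems \ref{thm:generic} and \ref{thm:monomial} with $x=\alpha^2$. The shift in \eqref{eq:KR} is a monomial in $q$ and $q^N$.
\end{proof}

\begin{ex}
Write $[N]=(q^N-q^{-N})/(q-q^{-1})$. For the trefoil, presented as the closure of $\sigma_1^3$, the two superpolynomials are
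\begin{align*}
F|_{\alpha=q^N}&=t(1-q^2)[N][N-1]+t^3q^{-N-2}[N],\\
\bar F|_{\alpha=q^N}&=(q^{N+1}+tq^{1-N})[N-1]+t^3q^{-N-2}[N].
\end{align*}
They agree at $t=-1$. Only the first vanishes at $N=0$, as the homology does.
\end{ex}

\subsection{Varying Rank and Color Together}

\begin{proof}[Proof of Theorem \ref{thm:rank}(3)]
Return to the braid and notation of Section \ref{sec:color}. Let $\Y$ and $\Y'$ be the total thin alphabets at the bottom and top. Choose a polynomial $\Theta(z)$, whose coefficients are Koszul $1$-chains in the thin boundary variables, with $d\Theta=p_\Y-p_{\Y'}$. For a polynomial $g$, set
\[
\xi_g=\Res(g\,p_\X\Theta/p_{\Y'})\in K_{\neg p}(S\otimes_ZS).
\]
This is a cycle, because $p_\X p_\Y/p_{\Y'}$ is the polynomial on the top thick edge. Its image in $\Omega_S^1$ is $\Res(g\,p_\X\,dp_\Y/p_\Y)=-\omega_{gp_\X}$. So it acts on $HH(W)$ as $-\omega_{gp_\X}$.

Divide with remainder to write $p_\E=p_\X P+\sum_{i<k}r_iz^i$. The quotient of $\Sym(\X|\E)$ by the $r_i$ is $\Sym(\X|\X^c)$, where $|\X^c|=N-k$ and $P=p_{\X^c}$. We have $\omega_\Pi=-\xi_P+\sum r_i\eta_i$, and $\omega_{z^m\Pi}\equiv-\xi_{z^mP}$ modulo the $r_i$. By \eqref{eq:split} and Lemma \ref{lem:state}(2),
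\begin{equation}\label{eq:joint}
V_\Pi(W)=\big(HH^0_{\neg p}(W)\otimes\Sym(\X^c)\big)\Big/\sum_{m\geq0}\xi_{z^mP}\big(HH^1_{\neg p}(W)\otimes\Sym(\X^c)\big).
\end{equation}

Now replace $p_\X$ by $c$ in the definition of $\xi_g$. The series on the top thick edge is $c\,p_\Y/p_{\Y'}$, and it has no polar part in $\cW$. So $\xi_g$ acts on $K_{\neg p}(\mathcal F)$ by a chain map. Since $p_{\Y'}$ divides $D$, it depends only on $g$ and $c$ modulo $D$.

Adjoin a second generic remainder $c'$, with its own grading $x'$ and derivations $J'_m$. Consider the complex with terms
\[
HH^0_{\neg p}(\cW)[c']\Big/\sum_{m\geq0}\xi_{z^mc'}\big(HH^1_{\neg p}(\cW)[c']\big).
\]
Both $J_l$ and $J'_l$ act on it, since each has commutator $\xi_{z^{l+m}c'}$ with $\xi_{z^mc'}$. By Theorem \ref{thm:generic}, the specializations $c\mapsto p_\X$ and $c'\mapsto p_{\X^c}$ turn its terms into \eqref{eq:joint}, extended to $R$.

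Apply Proposition \ref{prop:transverse} first with $B=R[c']$ and then with $B=R\otimes\Sym(\X)$. It shows that the two specializations commute with homology, and take a finite multigraded free resolution of the homology to a free resolution. So the homology of $V_\Pi(F(\beta))$ has dimension $\dim\Sym(\X|\X^c)$ times a fixed Laurent polynomial in $t$, $q^{2k}$ and $q^{2(N-k)}$ over $\Q(q)$. The claim follows from \eqref{eq:KR} and $\KR_N^{eq}(\bigcirc_k)=q^{-k(N-k)}\Sym(\X|\X^c)$.
\end{proof}

\section{Reduced Versus Normalized Homology}\label{sec:counter}

The Hochschild homology of a type $A$ Soergel bimodule is free over the polynomial ring \cite[\S4]{Ras15}. Splitting all boundary edges of a web $W$ into $1$-labeled edges extends scalars on $HH(W)$ from $S$ to that ring, so $HH(W)$ is free over $S$. By \eqref{eq:split}, $C(\beta)=HH_{\neg p}(F(\beta))$ is then a complex of free $S$-modules, and
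\[
\rH(\hat\beta(p))=H\big(C(\beta)\otimes_{\Sym(\X)}\Q\big).
\]
We write $C^i(\beta)$ for its part in Hochschild degree $i$. In this section $\Y=\{y_1,y_2\}$, $S_2=\Sym(\Y)$ and $\Delta=(y_1-y_2)^2$.

\subsection{The Knot $9_{42}$}

We use three known facts.
\begin{enumerate}
\item[(a)] The reduced uncolored homology of $9_{42}$ lies in three consecutive Hochschild degrees \cite[\S7]{Ras15}. At $q=1$, its HOMFLY polynomial has coefficients $2,-3,2$.
\item[(b)] The Morton--Franks--Williams bound for a $2$-cable of $9_{42}$ is at least $7$. This is how Morton--Short show that $9_{42}$ has braid index $4$ \cite{MS87}.
\item[(c)] At $q=1$, the reduced $2$-colored HOMFLY polynomial of a knot is the square of the uncolored one \cite{Zhu13}.
\end{enumerate}

\begin{lem}\label{lem:942}
For one chirality of $9_{42}$, presented by a $2$-colored braid $\beta$ with alphabet $\Y$ at the marked point, the following holds. If $i_0$ is the least $i$ with $H(C^i(\beta))\neq0$, then $H(C^{i_0}(\beta))$ is killed by a power of $\Delta$.
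\end{lem}

\begin{proof}
We first show that $H(C(\beta))[\Delta^{-1}]$ lies in five consecutive Hochschild degrees. Let $\beta^{(2)}$ be the uncolored $2$-cable of $\beta$, and insert the merge--split web on the two strands at the marked point. Sliding its merge vertex once around the closure gives $\beta$ with one digon. So the homology of this diagram is a sum of two shifted copies of $HHH(\hat\beta)$.

An uncolored crossing of either sign is the cone of a map between the merge--split web and the identity web. Moreover, $\Delta$ acts by zero on the homology of any diagram which closes to a knot. Since $\sigma_1\beta^{(2)}$ closes to a knot, deleting the inserted web does not change the homology after inverting $\Delta$, up to shifts in $q$ and $t$. The same holds for changing a crossing between the two components of the cable, because its oriented resolution is a knot.

Such crossing changes lead to the split union of two copies of the knot. By (a), its unreduced homology lies in seven consecutive Hochschild degrees. Removing the exterior algebra in \eqref{eq:split} leaves five. By (a) and (c), these five degrees are exactly the range of $a$-degrees of the reduced $2$-colored polynomial at $q=1$.

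The polynomial of a $2$-cable is a $\Q(q)$-linear combination of the polynomials colored by $\bigwedge^2$ and $S^2$. These two contain the same powers of $a$, by transposition symmetry. By (b), the $a$-degrees of the unreduced $2$-colored polynomial therefore span an interval of length at least $7$. For the reduced polynomial the length is at least $5$, so it has a nonzero coefficient outside the five degrees above.

Mirroring inverts $a$, so for one chirality there is such a coefficient below that range. Then $i_0$ also lies below it, and $H(C^{i_0}(\beta))[\Delta^{-1}]=0$. This module is finitely generated over $S$, so a single power of $\Delta$ kills it.
\end{proof}

Since $\hat\beta$ is a knot, all boundary alphabets act in the same way on $H(C(\beta))$. So this module is finitely generated over $S_2$.

\subsection{Adding a Meridian}

Put the marked point of $\beta$ on its first strand. Let $\beta_k=\sigma_1^2\,(1\sqcup\beta)$, where the new first strand has color $k$ and carries the marked point. Its closure is the link $\cL_k$ of Theorem \ref{thm:counter}. Write $C_k=C(\sigma_1^2)$ for the complex of the $(k,2)$-colored Hopf link.

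\begin{lem}\label{lem:sum}
We have $C(\beta_k)\cong C_k\otimes_{S_2}C(\beta)$.
\end{lem}

\begin{proof}
Let $W'$ and $W$ be webs in $F(\sigma_1^2)$ and $F(\beta)$. Let $E$ be the Koszul dg algebra of the differences $e_i(\Y)-e_i(\Y')$ over $S_2\otimes S_2$. These differences are boundaries in $K_{\neg p}(S\otimes_ZS)$, so $K_{\neg p}(W)$ is an $E$-module, naturally in $W$. The Koszul complex of the composite web computes
\[
W'\otimes^L_{S_2\otimes S_2}K_{\neg p}(W)\cong K_{\neg p}(W')\otimes^L_EK_{\neg p}(W).
\]
Since $H(E)=S_2$ and $HH_{\neg p}(W)$ is free over $S_2$, the K\"unneth map is an isomorphism. It is natural in both webs.
\end{proof}

\begin{lem}\label{lem:hopf}
The complex $C_k^0\otimes_{\Sym(\X)}\Q$ lies in homological degrees $\leq4$. Its homology $G_k$ in degree $4$ vanishes for $k\leq1$. For $k\geq2$, it is a nonzero graded quotient of a shift of $S_2/(h_{k-1}(\Y))$.
\end{lem}

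\begin{proof}
The top homological degree is $2\min(k,2)$, so we may assume $k\geq2$. Rickard complexes are invertible, so $C_k^0$ is homotopy equivalent to the complex of maps from the negative $(k,2)$ Rickard complex to the positive one. Its top homology is
\[
\End(W_2)\big/\big(\chi^+\Hom(W_2,W_1)+\Hom(W_1,W_2)\chi^-\big).
\]
The bimodule $W_2$ is cyclic, so $\End(W_2)$ is the ring $\Sym(\X|\Y_\ell|\Y_r)/I(p_\X/p_{\Y_\ell})$. By Proposition \ref{prop:hom}, the denominator lies in positive degrees. Hence the quotient is nonzero, and it stays nonzero after setting $p_\X=z^k$.

Writing $\M=\{v\}$ in $W_1$, the denominator contains $\chi^+(v^i\chi^-(1))=\Res(z^ip_{\Y_\ell}/p_{\Y_r})$ for all $i\geq0$. So $p_{\Y_\ell}=p_{\Y_r}=p_\Y$ in the quotient. After setting $p_\X=z^k$, the element $\Res(z^k/p_\Y)=h_{k-1}(\Y)$ vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
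(1) In each $(a,t)$-degree where $HHH(\bigcirc_2)\otimes\rH(\cK(p))$ is nonzero, its dimension has a double pole at $q=1$. By Lemma \ref{lem:942}, the lowest Hochschild degree of $HHH(\cK)$ is a nonzero finitely generated torsion $S_2$-module. Its dimension has at most a simple pole.

(2) Let $M$ be the top nonzero homology of $C^{i_0}(\beta)$, in homological degree $j_0$. For $i<i_0$, the complex $C^i(\beta)$ is bounded, free and acyclic, hence contractible. By Lemma \ref{lem:sum} and right exactness of the tensor product, the part of $\rH(\cL_k(p))$ in degree $a^{i_0}t^{j_0+4}$ is $G_k\otimes_{S_2}M$. Let $d(k)$ be its total dimension.

By Lemma \ref{lem:hopf} and Nakayama's lemma, $d(0)=d(1)=0$ and $d(k)>0$ for $k\geq2$. The module $M$ has a finite filtration by quotients of $S_2/(\Delta)$, and $S_2/(\Delta,h_{k-1}(\Y))\cong\Q[y]/(y^{k-1})$. So $d(k)=O(k)$.

If \eqref{eq:reduced} held for all $k\geq0$, then $d$ would be a polynomial by Remark \ref{rem:poly}. It would be nonzero, of degree at most $1$, and have two roots, which is impossible.
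\end{proof}

\begin{rem}
The argument for the factorization in \cite{Con25} identifies each chain group with one induced from the reduced complex. It does not show that these identifications commute with the Rickard differentials. Theorem \ref{thm:counter}(1) shows that in general they cannot be chosen to do so.
\end{rem}

\end{document}
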